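\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper]{geometry}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{lem}[definition]{Lemma}

\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\bs}{\boldsymbol}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Removing the logarithm from a counting theorem]{Removing the logarithm from a counting theorem for weakly admissible lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fregoli's estimate for the number of lattice points in a definable set with hyperbolic spikes has an error term of the shape $\ell^{M-1}X^{d-1}$, where $\ell$ is the logarithmic length of the spikes. For the natural weights, and for generic ones, we replace $\ell$ by $1+\ell/\log X$. For the natural weights we remove the logarithm altogether once the volume term of the ambient region exceeds the old error term by a fixed power of $\ell$. Weak admissibility is not required. Examples show that the resulting bound $X^{d-1}$ is best possible, and that it cannot hold for all parameters. We also show that the lower bound of L\^e and Vaaler for sums of reciprocals of fractional parts over cubes is attained on a set of matrices of full Hausdorff dimension. This answers their question for cubes, and hence completely for any number of linear forms in one variable.
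\end{abstract}

\maketitle

\section{Introduction}

\subsection{Notation}
The symbols $\ll$, $\gg$, $\asymp$ and $O$ have their usual meaning. The Euclidean and maximum norms are $|\cdot|_2$ and $|\cdot|_\infty$, and $\|x\|=\dist(x,\mb Z)$. Lattices have full rank. The dual of a lattice $\Lambda$ is $\Lambda^*$, and its successive minima are $\lambda_s(\Lambda)$. We put
$$E(\Lambda,W):=\left|\#(\Lambda\cap W)-\frac{\Vol W}{\det\Lambda}\right|.$$
The word \emph{definable} refers to a fixed o-minimal expansion of $\mb R_{\exp}$ (see \cite{vdD,Wilkie}).

\subsection{Main result}
We begin with a model case. Let $\bs L\in\mb R^{\mc M\times\mc N}$ have rows $L_i$, and set $\Pi_{\bs L}(\bs q):=\prod_{i}\|L_i\bs q\|$ and
$$N_{\bs L}(\varepsilon,Q):=\#\{\bs q\in\mb Z^{\mc N}:0<|\bs q|_\infty\le Q,\ \Pi_{\bs L}(\bs q)<\varepsilon\}.$$
Let $\phi:[1,\infty)\to(0,1]$ be non-increasing. As in \cite{F1}, we call $\bs L$ \emph{$\phi$-semi multiplicatively badly approximable} if $|\bs q|_\infty^{\mc N}\Pi_{\bs L}(\bs q)\ge\phi(|\bs q|_\infty)$ for all non-zero $\bs q\in\mb Z^{\mc N}$.

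\begin{prop}\label{prop:model}
Let $\mc M\ge2$, let $d=\mc M+\mc N$, and let $\bs L$ be $\phi$-semi multiplicatively badly approximable. Suppose that $Q\geq1$, $\varepsilon<(2e)^{-\mc M}$ and $\Delta:=\varepsilon Q^{\mc N}/\phi(Q)\ge1$. Then, for some $\eta=\eta(\mc M,\mc N)>0$,
$$\left|N_{\bs L}(\varepsilon,Q)-2^d\varepsilon Q^{\mc N}\sum_{s=0}^{\mc M-1}\frac{\log(2^{-\mc M}/\varepsilon)^s}{s!}\right|\ll_{\mc M,\mc N}\Delta^{\frac{d-1}{d}}\left(1+\frac{\big(\log(1/\varepsilon)/\log(2\Delta)\big)^{\mc M-1}}{(1+\Delta\phi(Q)^d)^{\eta}}\right).$$
\end{prop}

The error term of Fregoli \cite[Proposition 1.2]{F1}, due to Widmer \cite{W1} for $(\mc M,\mc N)=(2,1)$, is $\Delta^{(d-1)/d}\log(1/\varepsilon)^{\mc M-1}$. The same logarithm appears in the later upper bounds for boxes with unequal sides \cite{F3}. In Proposition \ref{prop:model} it disappears if, for instance, $\phi(Q)\gg(\log Q)^{-A}$ and $\varepsilon Q^{\mc N}$ exceeds a suitable power of $\log Q$. For results valid almost everywhere, see \cite{BFG}.

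We turn to the general setting of \cite{F1}. Let $M\ge2$ and $N\ge1$ (for $M=1$ there is no logarithm; see \cite{W2}). Let $V=\prod_{i=1}^M\mb R^{m_i}\times\prod_{j=1}^N\mb R^{n_j}$, $\mc M=\sum m_i$ and $d=\dim V$. Fix weights $\beta_i,\gamma_j>0$, with sums $\mc B$ and $\mc C$, and put $\Nm(\bs x,\bs y)=\prod_i|\bs x_i|_2^{\beta_i}\prod_j|\bs y_j|_2^{\gamma_j}$. We abbreviate $\bs l=(\bs m,\bs n)$ and $\bs\alpha=(\bs\beta,\bs\gamma)$. The weights are \emph{natural} if $\bs\alpha=\bs l$, as they are in all the applications in \cite{F1}. Given positive numbers $\varepsilon,T,Q_1,\dots,Q_N$ with
$$\ell:=\log(T/\varepsilon)>1,$$
define $Q$ by $Q^{\mc C}=\prod_jQ_j^{\gamma_j}$, and let
\begin{align*}
Z&:=\big\{(\bs x,\bs y)\in V:\textstyle\prod_i|\bs x_i|_2^{\beta_i}<\varepsilon^{\mc B},\ |\bs x_i|_2\le T,\ |\bs y_j|_2\le Q_j\text{ for all }i,j\big\},\\
Z^*&:=\big\{(\bs x,\bs y)\in V:\Nm(\bs x,\bs y)\le\varepsilon^{\mc B}Q^{\mc C},\ |\bs x_i|_2\le T,\ |\bs y_j|_2\le Q_j\text{ for all }i,j\big\}.
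\end{align*}
Let $C\subsetneq V$ be the subspace on which a given set of blocks vanishes. A lattice $\Lambda$ is \emph{weakly admissible} if
$\nu(\Lambda,r):=\inf\{\Nm(v)^{1/(\mc B+\mc C)}:v\in\Lambda\setminus C,\ |v|_2<r\}$
is positive for all $r>0$. For such $\Lambda$, and for fibres $W\subset Z$ of a definable family, Fregoli \cite[Theorem 1.5]{F1} proved that
\begin{equation}\label{eq:old}
E(\Lambda,W)\ll\ell^{M-1}X_r^{d-1},\qquad X_r:=\frac{(\varepsilon^{\mc B}Q^{\mc C})^{\frac1{\mc B+\mc C}}}{\nu(\Lambda,r)}+\frac{\diam Z}{r}+\frac{\diam(Z\cap C)}{\lambda_1(\Lambda\cap C)},
\end{equation}
for $0<r\le\diam Z$. Here $\lambda_1(\Lambda\cap C)$ is the least length of a non-zero vector of $\Lambda\cap C$. Our saving is governed by the following integer.

\begin{definition}\label{def:rho}
Let $\kappa=\min_hl_h/\alpha_h$ and $b_h=l_h-\kappa\alpha_h\ge0$ for $1\le h\le M+N$. Let $k_0=\#\{i\le M:b_i=0\}$. We set $\rho=0$ if $\sum_hb_h<1$. Otherwise, we set $\rho=k_0$ if some subsum of $b_1+\dots+b_M$ equals $1$, and $\rho=\max\{k_0-1,0\}$ if none does.
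\end{definition}

Thus $0\le\rho\le M-1$. We have $\rho=0$ in a neighbourhood of the natural weights, and also for all weights outside a finite union of hyperplanes.

\begin{theorem}\label{thm:main}
Let $W\subset Z$ be a fibre of a definable family $\mc W$. Let $\Lambda\subset V$ be any lattice, and let $X\ge2$ satisfy
\begin{equation}\label{eq:X}
\Lambda\cap X^{-1}Z^*=\{0\}.
\end{equation}
Then
\begin{equation}\label{eq:main1}
E(\Lambda,W)\ll_{\mc W,\bs\alpha}X^{d-1}\,\ell^{\rho}\left(1+\frac{\ell}{\log X}\right)^{M-1-\rho}.
\end{equation}
If $\rho=0$ and $\bs\beta=\bs m$, in particular if the weights are natural, then for some $\eta=\eta(\bs l,\bs\alpha)>0$
\begin{equation}\label{eq:main2}
E(\Lambda,W)\ll_{\mc W,\bs\alpha}X^{d-1}\left(1+\frac{(\ell/\log X)^{M-1}}{(1+Y)^{\eta}}\right),\qquad Y:=\frac{\varepsilon^{\mc M}\prod_jQ_j^{n_j}}{X^{d-1}\det\Lambda}.
\end{equation}
\end{theorem}

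This contains \eqref{eq:old}, since \eqref{eq:X} holds with $X=2\sqrt d\,X_r$. Indeed, a vector $v\in\Lambda\cap X^{-1}Z^*$ then has $|v|_2<r$ and $\Nm(v)^{1/(\mc B+\mc C)}<\nu(\Lambda,r)$. Hence $v\in C$, so $|v|_2<\lambda_1(\Lambda\cap C)$, and $v=0$.

When $\rho=0$, we obtain $E(\Lambda,W)\ll X^{d-1}$ as soon as $X$ exceeds a fixed positive power of $T/\varepsilon$. By \eqref{eq:main2}, the same holds for natural weights as soon as $Y\ge\ell^{(M-1)/\eta}$. Note that $Y$ is comparable to the ratio of $\Vol Z/\det\Lambda$ to the old error term $\ell^{M-1}X^{d-1}$. One might hope for $E(\Lambda,W)\ll X^{d-1}$ without any condition, but this is false.

\begin{prop}\label{prop:sharp}
In each case below there is a definable family with the following property. For all large $X$ and all $\ell>1$ there are $\Lambda$, $Z$ and $W$ as in Theorem \ref{thm:main} for which the stated bound holds.
\begin{itemize}
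\item[$i)$] For natural weights, $E(\Lambda,W)\gg X^{d-1}+\ell^{M-1}$, with $Y\asymp X$.
\item[$ii)$] For $\bs m=\bs\beta=(1,\dots,1)$, $\bs n=(2)$, $\bs\gamma=(1)$, where $\rho=M-1$, we have $E(\Lambda,W)\gg X^{d-1}\ell^{M-1}$.
\item[$iii)$] For $\bs m=\bs\beta=(1,1)$, $\bs n=(1)$, $\bs\gamma=(1/2)$, where $\rho=0$, we have $E(\Lambda,W)\gg X^{d-1}(1+\ell/\log X)$.
\end{itemize}
\end{prop}

So for $M=2$ and each of the two possible values of $\rho$, there are weights for which \eqref{eq:main1} is sharp in the whole range of $X$ and $\ell$. For natural weights, the theorem is sharp wherever it gives $X^{d-1}$, and also for fixed large $X$. Between these ranges we do not know the true order.

\subsection{Sums of reciprocals of fractional parts}
For $\bs Q\in[1,\infty)^{\mc N}$ let $S_{\bs L}(\bs Q)$ be the sum of $\Pi_{\bs L}(\bs q)^{-1}$ over the non-zero integer vectors with $|q_j|\le Q_j$ for all $j$. L\^e and Vaaler \cite[Corollary 1.2]{LV} proved that $S_{\bs L}(\bs Q)\gg Q^{\mc N}(\log Q)^{\mc M}$ for every $\bs L$, where $Q$ is the geometric mean of the $Q_j$. They asked whether this is ever sharp, and showed that it is for multiplicatively badly approximable matrices. For $\mc M+\mc N\ge3$, however, such matrices would contradict Littlewood's conjecture.

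For cubes the answer is positive when $\mc M=1$ \cite{F0}. When $\mc M\ge2$, the best bounds we know of come from \cite[Corollary 1.8]{F1}. They are $Q^{\mc N}(\log Q)^{2\mc M+\mc N-2}$ in general \cite{F2}, and $Q(\log Q)^{2\mc M-2}\log\log Q$ for $\mc N=1$, using the vectors of Badziahin \cite{Bad} and of Fregoli and Kleinbock \cite{FK}. We obtain the correct order.

\begin{theorem}\label{thm:LV}
Let $\mc M\ge2$ and $\mc N\ge1$. The matrices $\bs L\in\mb R^{\mc M\times\mc N}$ such that
$$S_{\bs L}(Q,\dots,Q)\ll_{\bs L}Q^{\mc N}(\log Q)^{\mc M}\qquad\text{for all }Q\ge2$$
form a set of Hausdorff dimension $\mc M\mc N$.
\end{theorem}

For $\mc N=1$ this answers the question in full. Boxes with unequal sides are not treated here.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Like Widmer and Fregoli, we reduce to about $\ell^{M-1}$ boxes and turn each of them into a cube by a diagonal map. Instead of adding up the worst-case errors, we then show that few boxes have a large error. A large error requires a short dual vector, and when $\rho=0$ a given dual vector is short for few boxes. When $Y$ is large, the dual vector must also be normal to an almost flat piece of the boundary, and o-minimality allows only $O(1)$ such vectors.

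In Sections \ref{sec:main}--\ref{sec:fourier}, implied constants may depend on $\mc W$ and $\bs\alpha$. The images of the fibres of $\mc W$ under diagonal maps again form a definable family. So we may rescale the blocks and assume that $\varepsilon=Q_1=\dots=Q_N=1$ and $T=e^\ell$.

For $t\in\mb R^{M+N}$ let $a_t$ multiply the $h$-th block of $V$ by $e^{t_h}$, and let $B_t=a_t[-1,1]^d$. We identify $\mb R^M$ with $\mb R^M\times\{0\}$ and set
\begin{align*}
P&:=\{t\in\mb R^{M+N}:\bs\alpha\cdot t=0,\ t_h\le\ell\ (h\le M),\ t_h\le0\ (h>M)\},\\
P_1&:=\{t\in\mb R^M:0\le\bs\beta\cdot t\le\mc B,\ t_i\le\ell+1\ (i\le M)\},\qquad\mc K:=P_1\cap\mb Z^M.
\end{align*}
Each $t\in P_1$ is within $O(1)$ of $P\cap\mb R^M$: subtract $1$ from each coordinate, and then move towards $(\ell,\dots,\ell)$ until $\bs\beta\cdot t=0$. In particular $\#\mc K\ll\ell^{M-1}$. We write $E_t:=E(\Lambda,W\cap B_t)$. In place of a partition, we use the combination formula known from sparse grids \cite{Smo}.

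\begin{lem}\label{lem:dec}
We have $E(\Lambda,W)\le2^M\sum_{t\in\mc K}E_t$.
\end{lem}

\begin{proof}
Let $\mc D=\{t\in\mb Z^M:\bs\beta\cdot t\le\mc B,\ t_i\le\lceil\ell\rceil\text{ for all }i\}$, and let
$c_t=\sum_{u\in\{0,1\}^M}(-1)^{u_1+\dots+u_M}1_{\mc D}(t+u)$.
Clearly $c_t=0$ for $t\notin\mc D$. If $t\in\mc D$ and $\bs\beta\cdot t\le0$, then $1_{\mc D}(t+u)=\prod_i1[t_i+u_i\le\lceil\ell\rceil]$, so that $c_t=\prod_i1[t_i=\lceil\ell\rceil]=0$. Hence $c_t$ is supported on $\mc K$.

Given $(\bs x,\bs y)\in Z$, let $k_i=\lceil\log|\bs x_i|_\infty\rceil$, or a sufficiently negative integer if $\bs x_i=0$. Then $k\in\mc D$, and for $t\in\mc K$ the point lies in $B_t$ exactly when $t\ge k$ coordinatewise. By telescoping, $\sum_{t\ge k}c_t=1_{\mc D}(k)=1$. Therefore $1_W=\sum_{t\in\mc K}c_t1_{W\cap B_t}$.
\end{proof}

Let $\Lambda_t=a_t^{-1}\Lambda$, so that $\Lambda_t^*=a_t\Lambda^*$. For $w\in V\setminus\{0\}$ we define
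$$Y_t:=\frac{1}{X^{d-1}\det\Lambda_t}=\frac{e^{\bs l\cdot t}}{X^{d-1}\det\Lambda},\qquad g_w(t):=\frac{Y_t}{|a_tw|_\infty},\qquad g(t):=\max_{w\in\Lambda^*\setminus\{0\}}g_w(t).$$
The function $\log g_w$ is concave, and Lipschitz uniformly in $w$.

\begin{lem}\label{lem:gon}
For $t\in P\cup P_1$ we have $Y_t\ll X$, $\lambda_1(\Lambda_t^*)\gg Y_t$ and $\lambda_1(\Lambda_t^*)\lambda_2(\Lambda_t^*)\gg XY_t$. In particular $g(t)\ll1$. Moreover,
\begin{equation}\label{eq:dav}
E_t\ll X^{d-2}+X^{d-1}g(t)\ll X^{d-1}.
\end{equation}
\end{lem}

\begin{proof}
Write $\lambda_s=\lambda_s(\Lambda_t)$. For $t\in P$ we have $d^{-1/2}B_t\subset Z^*$, so $\lambda_1\gg1/X$ by \eqref{eq:X}. This extends to $t\in P_1$. The theorems of Minkowski and Mahler \cite[Chapter VIII]{Cas} give $\lambda_1\cdots\lambda_d\asymp\det\Lambda_t$ and $\lambda_s(\Lambda_t^*)\lambda_{d+1-s}\asymp1$. Hence $Y_t\ll X$, and
$$\lambda_1(\Lambda_t^*)\asymp\lambda_1\cdots\lambda_{d-1}X^{d-1}Y_t,\qquad\lambda_1(\Lambda_t^*)\lambda_2(\Lambda_t^*)\asymp\lambda_1\cdots\lambda_{d-2}X^{d-1}Y_t.$$
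This gives the two lower bounds. By Barroero and Widmer \cite[Theorem 1.3]{BW}, the fibres $A\subset[-1,1]^d$ of a definable family satisfy $E(\Lambda_t,A)\ll\sum_{s=0}^{d-1}(\lambda_1\cdots\lambda_s)^{-1}$. Taking $A=a_t^{-1}(W\cap B_t)$ gives \eqref{eq:dav}.
\end{proof}

The next two propositions are proved in Sections \ref{sec:peak} and \ref{sec:fourier}.

\begin{prop}\label{prop:peak}
There is $c_1=c_1(\bs l,\bs\alpha)>0$ with the following property. For each $w\in V\setminus\{0\}$ there is an affine subspace $\mc A_w\subset\mb R^M$ of dimension at most $\rho$ such that
$$g_w(t)\ll_{\bs l,\bs\alpha} e^{-c_1\dist(t,\mc A_w)}\max_Pg_w\qquad(t\in P_1).$$
\end{prop}

For $w\in\Lambda^*\setminus\{0\}$ we have $\max_Pg_w\ll1$. Hence, if $\mc K'\subset\mc K$ lies in a cube of side $D\ge1$,
\begin{equation}\label{eq:onew}
\sum_{t\in\mc K'}g_w(t)\ll\sum_{t\in\mc K'}g_w(t)^{1/2}\ll D^\rho.
\end{equation}

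\begin{prop}\label{prop:fourier}
There is $C_0=C_0(\bs l,\bs\alpha)\ge1$ with the following property. Let $U\ge1$, and let $\mc K'\subset\mc K$ lie in a cube of side $D\ge1$. Suppose that $Y_t\ge U^{C_0}$ on $\mc K'$, and that $\rho=0$ or $D\le\log U$. Then
$$\sum_{t\in\mc K'}E_t\ll X^{d-1}\left(D^\rho+\frac{\#\mc K'}{U}\right).$$
\end{prop}

We now deduce the theorem. If $X$ is bounded, it follows from Lemmas \ref{lem:dec} and \ref{lem:gon}, so let $X$ be large. Put
$$c=\min\Big\{\frac1{2C_0},\frac1{4(d+3)}\Big\},\qquad D=\min\{\ell,c\log X\},\qquad G=(\ell/D)^{M-1}D^\rho.$$
The right-hand side of \eqref{eq:main1} is comparable to $X^{d-1}G$, and $\ell^{M-1}X^{-\delta}\ll_\delta GX^{-\delta/2}$ for all $\delta>0$. Cover $\mc K$ by $O((\ell/D)^{M-1})$ cubes of side $D$. Let $\mc K_+=\{t\in\mc K:Y_t>X^{1/2}\}$ and $\mc K_-=\mc K\setminus\mc K_+$. Proposition \ref{prop:fourier}, applied in each cube with $U=X^{1/(2C_0)}$, gives $\sum_{\mc K_+}E_t\ll X^{d-1}G$. By \eqref{eq:dav} and Lemma \ref{lem:dec}, the bound \eqref{eq:main1} will follow from
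\begin{equation}\label{eq:low}
\sum_{t\in\mc K_-}g(t)^{1/2}\ll G.
\end{equation}
The terms with $g(t)<X^{-c}$ contribute $O(G)$. Let $t,t'\in\mc K_-$ lie in the same cube, and suppose that $g_w(t),g_{w'}(t')\ge X^{-c}$ for primitive $w,w'\in\Lambda^*$. Then
$$|a_tw|_\infty\le X^cY_t,\qquad|a_tw'|_\infty\le X^{2c}Y_{t'}\le X^{(d+2)c}Y_t.$$
If $w'\ne\pm w$, Lemma \ref{lem:gon} gives $XY_t\ll X^{1/4}Y_t^2$, which is false for large $X$. So a single vector $w$ accounts for all the remaining terms in a cube, and \eqref{eq:low} follows from \eqref{eq:onew}.

For \eqref{eq:main2} we may assume that $Y\ge1$. Since $\bs\beta=\bs m$, we have $Y\le Y_t\ll X$ on $\mc K$. Since $\rho=0$, Proposition \ref{prop:fourier} applies to all of $\mc K_+$ at once, and gives
$$\sum_{t\in\mc K_+}E_t\ll X^{d-1}\big(1+\ell^{M-1}X^{-1/(2C_0)}\big)\ll X^{d-1}\big(1+GY^{-1/(4C_0)}\big).$$
Now let $U=Y^{1/C_0}$. By \eqref{eq:low}, there are $O(GU^{1/2})$ points $t\in\mc K_-$ with $g(t)\ge1/U$. By Proposition \ref{prop:fourier} they contribute $O(X^{d-1}(1+GU^{-1/2}))$. By \eqref{eq:dav} and \eqref{eq:low}, the other points of $\mc K_-$ contribute $O(\ell^{M-1}X^{d-2}+X^{d-1}GU^{-1/2})$. This proves \eqref{eq:main2} with $\eta=1/(4C_0)$.

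\section{Proof of Proposition \ref{prop:peak}}\label{sec:peak}

Let $\omega_h\in[-\infty,\infty)$ be the logarithm of the maximum norm of the $h$-th block of $w$. On $P$ we have $\bs l\cdot t=\bs b\cdot t$, with $\bs b$ as in Definition \ref{def:rho}. So maximising $g_w$ on the simplex $P$ amounts to the linear programme
$$\text{maximise }\ \bs b\cdot t-\mu\quad\text{subject to }\ t\in P,\quad t_h+\omega_h\le\mu\ \text{ whenever }\omega_h\ne-\infty.$$
Let $(t^*,\mu^*)$ lie in the relative interior of the set of optimal points. Let $I=\{h:t_h^*+\omega_h=\mu^*\}$, which is not empty. Let $J$ be the set of $h\notin I$ for which $t_h^*$ is strictly below its upper bound $\ell$ or $0$. We make two observations.

First, $b_h=0$ for $h\in J$. Otherwise we could increase the objective by raising $t_h$ and lowering a coordinate $t_{h'}$ with $b_{h'}=0$.

Secondly, if $J\ne\emptyset$ then $\sum_Ib_h\ge1$. Indeed, we may lower $\mu$ and all $t_h$ with $h\in I$ by a small $s>0$, and restore $\bs\alpha\cdot t=0$ by raising a coordinate in $J$. This changes the objective by $s(1-\sum_Ib_h)$.

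A constraint that is tight at $(t^*,\mu^*)$ is tight at all optimal points. Hence every optimal point $(t^*+u,\mu^*+s)$ satisfies
$$u_h=s\ \ (h\in I),\qquad u_h=0\ \ (h\notin I\cup J),\qquad\bs\alpha\cdot u=0,\qquad s\Big(\sum_Ib_h-1\Big)=0.$$
Let $\mc U$ be the space of vectors $u$ that solve this system for some $s$. If $\sum_hb_h<1$, then $J=\emptyset$ and $\mc U=\{0\}$. In general, a vector $u\in\mc U\cap\mb R^M$ is determined by $s$ and by at most $k_0$ coordinates in $J$. Here $s=0$ unless $I\subset\{1,\dots,M\}$ and $\sum_Ib_h=1$. If any of these parameters is present, $\bs\alpha\cdot u=0$ is a non-trivial relation among them. Thus $\dim(\mc U\cap\mb R^M)\le\rho$.

Hoffman's theorem \cite{Hof} states that the distance from a point $z$ to a non-empty polyhedron $\{z':\mathsf Az'\le\mathsf b\}$ is $O_{\mathsf A}(|(\mathsf Az-\mathsf b)_+|_\infty)$, uniformly in $\mathsf b$. We apply it to the set of optimal points and to $z=(t,\max_h(t_h+\omega_h))$, where $t\in P$. The only inequality that $z$ can violate is the one for the objective. Only finitely many matrices $\mathsf A$ occur, so
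$$\dist(t,t^*+\mc U)\ll\log\big(\max_Pg_w/g_w(t)\big).$$
Let $t_1$ be a point of $\mb R^M$ nearest to $t^*+\mc U$, and let $\mc A_w=t_1+(\mc U\cap\mb R^M)$. Only finitely many spaces $\mc U$ occur, so for $t\in\mb R^M$ we have
$$\dist(t,\mc A_w)\ll\dist(t-t_1,\mc U)\le2\dist(t,t^*+\mc U).$$
This proves the claim on $P\cap\mb R^M$. It extends to $P_1$ because $\log g_w$ is Lipschitz.

\section{Proof of Proposition \ref{prop:fourier}}\label{sec:fourier}

\subsection{Preliminaries}
We use three standard facts on the fibres of a definable family \cite{vdD}. They have $O(1)$ connected components, they admit decompositions into $O(1)$ cells of class $C^2$, and their boundaries are null sets. Every set to which we apply these facts ranges over a fixed definable family. Let $\mathsf N_\delta(F)$ be the closed $\delta$-neighbourhood of $F$. If $F\subset[-3,3]^n$ is a null fibre, then
\begin{equation}\label{eq:tube}
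\Vol\mathsf N_\delta(F)\ll\delta\qquad(0<\delta\le1).
\end{equation}
To see this, add to $F$ a segment of length $2\delta$ in each coordinate direction in turn. At each step every line meets the current set in $O(1)$ intervals, so the volume grows by $O(\delta)$.

A \emph{disc} is a $(d-1)$-dimensional Euclidean ball in $\mb R^d$. We say that $\xi\ne0$ is \emph{$(r,\delta)$-flat} for a set $A$ if $\mathsf N_\delta(\partial A)$ contains a disc of radius $r$ orthogonal to $\xi$.

\subsection{A single box}
We follow the classical route of smoothing and Poisson summation. See \cite{Gre} for sets with analytic boundary, and \cite{BGZZ} for o-minimality as a tool for oscillatory integrals.

\begin{lem}\label{lem:box}
Let $A\subset[-1,1]^d$ be a fibre of a definable family, and let $\Gamma$ be a lattice with $\lambda_1(\Gamma^*)\gg y$. Let $U\ge2$, $r=U^{-2d-1}$ and $U^{2d+1}/y\le\delta\le1$. Then
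$$\det\Gamma\cdot E(\Gamma,A)\ll\frac1{yU}+\sum_\xi\frac1{|\xi|_2},$$
where $\xi$ runs over the primitive vectors of $\Gamma^*$ that are $(r,\delta)$-flat for $A$ and have $|\xi|_2\le yU^2$.
\end{lem}

\begin{proof}
Let $\sigma=1/(yU)\le\delta/2$, $A^+=\mathsf N_\sigma(A)$ and $A^-=\mb R^d\setminus\mathsf N_\sigma(\mb R^d\setminus A)$. Fix a smooth probability density $\psi$ supported in the unit ball, and let $\psi_\sigma(x)=\sigma^{-d}\psi(x/\sigma)$. Then $1_{A^-}*\psi_\sigma\le1_A\le1_{A^+}*\psi_\sigma$. The sets $A^+\setminus A^-$ and $\partial A^\pm$ lie in $\mathsf N_\sigma(\partial A)$. By \eqref{eq:tube} and Poisson summation, it suffices to bound
\begin{equation}\label{eq:poisson}
\sum_{\xi\in\Gamma^*\setminus\{0\}}\widehat{1_{A'}}(\xi)\,\widehat\psi(\sigma\xi)\qquad\text{for }A'=A^\pm.
\end{equation}
We claim that
\begin{equation}\label{eq:decay}
\widehat{1_{A'}}(\xi)\ll\frac1{|\xi|_2}\ \text{ for all }\xi\neq0,\qquad\widehat{1_{A'}}(\xi)\ll\frac1{|\xi|_2}\Big(r+\frac1{\delta|\xi|_2}\Big)\ \text{ if $\xi$ is not flat for }A.
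\end{equation}
Assume that $|\xi_d|=|\xi|_\infty$, and write $x=(x',x_d)$. Decompose the interior of $A'$ into cells, and merge vertically adjacent cells. Up to a null set, $A'$ is then a disjoint union of $O(1)$ bands $\{x'\in\Omega,\ f_1(x')<x_d<f_2(x')\}$. Here $\Omega$ is open, and $f_1,f_2$ are definable $C^2$ functions whose graphs lie in $\partial A'$. Integrating in $x_d$, we obtain $O(1)$ terms of modulus
$$\frac1{2\pi|\xi_d|}\left|\int_\Omega e^{-2\pi i\xi_d\varphi(x')}dx'\right|,\qquad\varphi(x')=f(x')+\frac{\xi'\cdot x'}{\xi_d},\quad f\in\{f_1,f_2\}.$$
This gives the first bound.

Let $\Omega_0=\{|\nabla\varphi|_\infty<\delta\}$, and let $\Omega_i$ be the set on which $i$ is the first index with $|\partial_i\varphi|\ge\delta$. A line in the $i$-th direction meets $\Omega_i$ in $O(1)$ intervals on which $\partial_i\varphi$ is monotonic. By van der Corput's first derivative test, the integral over $\Omega_i$ is $O(1/(\delta|\xi|_2))$. If $\Omega_0$ contains a ball of radius $r$, then the graph of $f$ above this ball is within vertical distance $\delta/2$ of a hyperplane orthogonal to $\xi$, and so $\xi$ is flat for $A$. Otherwise $\Omega_0\subset\mathsf N_r(\partial\Omega_0)$, which has measure $O(r)$ by \eqref{eq:tube}. This proves \eqref{eq:decay}.

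Next, let $\xi$ be one of the vectors in the statement. Let $\Phi$ be the density of the image of the measure $(1_{A'}*\psi_\sigma)dx$ under $x\mapsto\xi\cdot x$. By Poisson summation on $\mb R$, the non-zero multiples of $\xi$ contribute to \eqref{eq:poisson} an amount of modulus
$$\Big|\sum_{k\in\mb Z}\Phi(k)-\int\Phi\Big|\le\int|\Phi'|\le\frac1{|\xi|_2}\int\big|\partial_{\xi/|\xi|_2}(1_{A'}*\psi_\sigma)\big|\ll\frac1{|\xi|_2}.$$
The last step holds because each line meets $A'$ in $O(1)$ intervals.

We bound the remaining terms in absolute value. For $s\ge1$ there are $O(s^d)$ vectors $\xi\in\Gamma^*$ with $|\xi|_2\le sy$. The remaining vectors with $|\xi|_2\le yU^2$ are not flat, so they contribute $\ll U^{2d}y^{-1}(r+1/(\delta y))\ll1/(yU)$. Since $\widehat\psi(z)\ll|z|_2^{-2d}$, the longer vectors contribute $\ll\sum_ss^d(sy)^{-1}(U/s)^{2d}\ll1/(yU)$, where $s$ runs over $U^2,2U^2,4U^2,\dots$
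\end{proof}

\subsection{Flat directions are sparse}

\begin{lem}\label{lem:pack}
Let $F\subset[-1,1]^d$ be a null fibre of a definable family, let $r_1>0$ be small enough in terms of the family, and let $\delta=r_1^{4d}$. Let $\Xi$ be a set of lines through the origin. Suppose that each line in $\Xi$ is orthogonal to a disc of radius $r_1$ contained in $\mathsf N_\delta(F\cup H)$, where $H$ is a union of $2d$ translates of coordinate hyperplanes, which may depend on the line. Then, in the angle metric, $\Xi$ is covered by $O(\delta^{-1/4})$ balls of radius $\delta^{1/2}$.
\end{lem}

\begin{proof}
Otherwise $\Xi$ contains $k=\lceil\delta^{-1/4}\rceil$ lines that make angles of at least $\delta^{1/2}$ with each other and with the coordinate axes. Thicken each of their discs by $\delta$ on both sides. This gives cylinders of volume $\gg r_1^{d-1}\delta$, each contained in the corresponding set $\mathsf N_{2\delta}(F\cup H)$. Each cylinder meets any other one, and also its own set $\mathsf N_{2\delta}(H)$, in volume $O(\delta^2/\delta^{1/2})$. Hence, by \eqref{eq:tube},
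$$\delta/r_1\le kr_1^{d-1}\delta\ll\Vol\mathsf N_{2\delta}(F)+k^2\delta^{3/2}\ll\delta.$$
This is false for small $r_1$.
\end{proof}

\subsection{From one box to all boxes}
By \eqref{eq:dav}, we may assume that $U$ is large in terms of $\mc W$ and $\bs\alpha$. With $C_1=C_1(\bs l,\bs\alpha)\ge1$ to be chosen below, put
$$r=U^{-2d-1},\qquad S=U^{C_1},\qquad r_1=r/S^2,\qquad\delta=r_1^{4d},$$
and define $C_0$ by $U^{C_0}=U^{2d+1}/\delta$. Let $A_t=a_t^{-1}(W\cap B_t)$. Call a primitive vector $w\in\Lambda^*$ \emph{critical at} $t\in\mc K'$ if $a_tw$ is $(r,\delta)$-flat for $A_t$ and $|a_tw|_2\le Y_tU^2$. Lemma \ref{lem:box}, with $\Gamma=\Lambda_t$ and $y=Y_t$, gives
$$E_t\ll X^{d-1}\Big(\frac1U+\sum_{w\text{ critical at }t}g_w(t)\Big).$$
In view of \eqref{eq:onew}, it remains to prove the following.

\begin{lem}
Only $O(1)$ vectors are critical at some point of $\mc K'$.
\end{lem}

\begin{proof}
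Let $P'$ be the intersection of $P_1$ with the given cube of side $D$. Let $\mc E$ be the set of $w\in V\setminus\{0\}$ that have a \emph{witness}, that is, a point $t\in P'$ such that
\begin{itemize}
\item[$a)$] $a_tw$ is $(r,\delta)$-flat for $A_t$;
\item[$b)$] $g_w(t')\le U^3g_w(t)$ for all $t'\in P_1$.
\end{itemize}
Neither condition involves the lattice, and $\mc E$ is a fibre of a fixed definable family. So $\mc E$ has $O(1)$ connected components. If $w$ is critical at $t$, then $g_w(t)\ge U^{-2}$, whereas $g_w\ll1$ on $P_1$. Hence $t$ is a witness for $w$. We show that each component of $\mc E$ contains at most two critical vectors.

Let $w_0$ be critical at $t_0$, and let $\theta(w)$ be the angle between the lines spanned by $a_{t_0}w$ and $a_{t_0}w_0$. We claim that
\begin{equation}\label{eq:witness}
\text{if $\theta(w)\le S^{-3}$ and $t$ is a witness for $w$, then }|t-t_0|_\infty\le\log S.
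\end{equation}
This is clear if $D\le\log U$, so let $\rho=0$. Then $\mc A_{w_0}$ is a point, and it lies within $O(\log U)$ of $t_0$ because $g_{w_0}(t_0)\ge U^{-2}$. By Proposition \ref{prop:peak}, we can choose $C_1$ so that $g_{w_0}(t')\le U^{-4}g_{w_0}(t_0)$ for all $t'\in P_1$ with $|t'-t_0|_\infty=\log S$. After multiplying $w$ by a scalar, we have $|a_{t_0}(w-w_0)|_2\le S^{-3}|a_{t_0}w_0|_2$. For $|t'-t_0|_\infty\le\log S$ it follows that $|a_{t'}(w-w_0)|_2\le S^{-1}|a_{t'}w_0|_2$, and so $g_w(t')\asymp g_{w_0}(t')$. If \eqref{eq:witness} fails, take $t'$ on the segment from $t_0$ to $t$ with $|t'-t_0|_\infty=\log S$. By $b)$ and the concavity of $\log g_w$,
$$U^{-3}g_w(t_0)\le\min\{g_w(t_0),g_w(t)\}\le g_w(t')\ll U^{-4}g_w(t_0).$$
This is false for large $U$, which proves \eqref{eq:witness}.

For $w$ and $t$ as in \eqref{eq:witness}, apply the map $S^{-1}a_{t-t_0}$ to the disc given by $a)$. The diagonal entries of this map lie in $[S^{-2},1]$, and $\partial A_t\subset(a_t^{-1}\partial W\cap[-1,1]^d)\cup\partial[-1,1]^d$. So the line spanned by $a_{t_0}w$ satisfies the hypothesis of Lemma \ref{lem:pack} with $F=S^{-1}a_{t_0}^{-1}\partial W\cap[-1,1]^d$. This set does not depend on $w$ or $t$. Hence $\theta(\mc E)\cap[0,S^{-3}]$ has measure $O(\delta^{1/4})$, where $\delta^{1/4}=r^dS^{-2d}$ is much smaller than $S^{-3}$. The image under $\theta$ of the component of $w_0$ is an interval containing $0$. Therefore $\theta\ll r^dS^{-2d}$ on this component.

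Finally, let $w\ne\pm w_0$ lie in this component and be critical at $t$. By \eqref{eq:witness}, $|a_{t_0}w|_2\le SY_tU^2\le S^{d+1}U^2Y_{t_0}$. The vectors $a_{t_0}w$ and $a_{t_0}w_0$ are independent, so they span a parallelogram of area $\gg\lambda_1(\Lambda_{t_0}^*)^2\gg Y_{t_0}^2$. Hence $\theta(w)\gg S^{-d-1}U^{-4}$. This contradicts the previous bound for large $U$.
\end{proof}

\section{Proof of Proposition \ref{prop:model}}

Take $\bs m=\bs\beta=(1,\dots,1)$ and $\bs n=\bs\gamma=(\mc N)$. Let $Z$ and $Z^*$ have the parameters $\varepsilon^{1/\mc M}$, $T=1/2$ and $Q_1=\sqrt{\mc N}Q$. Let $W=Z\cap\{|\bs y|_\infty\le Q\}$ and $\Lambda=\{(\bs L\bs q+\bs p,\bs q):(\bs p,\bs q)\in\mb Z^d\}$. For $\bs q\neq0$ we have $\|L_i\bs q\|\ne1/2$, because $\Pi_{\bs L}(2\bs q)>0$. Hence $\#(\Lambda\cap W)=N_{\bs L}(\varepsilon,Q)+1$. By induction on $\mc M$, the set $\{x\in[0,1]^{\mc M}:\prod x_i<z\}$ has volume $z\sum_{s<\mc M}\log(1/z)^s/s!$ for $0<z\le1$. So $\Vol W$ is the stated main term.

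Let $X=2\mc N\Delta^{1/d}$. A non-zero vector $v\in\Lambda\cap X^{-1}Z^*$ would have $0<|\bs q|_\infty\le Q$ and
$$\phi(Q)\le\Nm(v)\le\varepsilon Q_1^{\mc N}X^{-d}<\phi(Q).$$
Thus \eqref{eq:X} holds. Since $Y\asymp(\Delta\phi(Q)^d)^{1/d}$, the claim follows from \eqref{eq:main2}.

\section{Proof of Theorem \ref{thm:LV}}

Write $m=\mc M$, $n=\mc N$ and $d=m+n$. As in \cite{F3}, we treat most values of $\Pi_{\bs L}(\bs q)$ by lattice point counting, and a short range of small values by a probabilistic argument. For the first part \eqref{eq:old} would also suffice. The new ingredient is a second moment bound on small cubes, which is just strong enough for the method of Peres and Schlag \cite{PS}. That method was applied to Littlewood-type problems by Bugeaud and Moshchevitin \cite{BM}.

\subsection{The Peres--Schlag lemma}
A cube of \emph{level} $u$ is a half-open dyadic cube of side $2^{-u}$.

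\begin{lem}\label{lem:PS}
Let $I_0$ be a cube of level $u_0$. For $i=1,2,\dots$ let $\mathscr B_i$ be a union of cubes of level $v_i$, where $u_0\le v_1\le v_2\le\cdots$. Let $u_i\ge u_0$ and $0<z_i<1$. Suppose that the density of $\mathscr B_i$ in each cube of level $u_i$ contained in $I_0$ is at most
$$z_i\prod_{j<i,\ v_j>u_i}(1-z_j).$$
Then each set $\mathscr G_i=I_0\setminus\bigcup_{j\le i}\mathscr B_j$ has positive measure.
\end{lem}

\begin{proof}
We show by induction that $\Vol\mathscr G_i\ge(1-z_i)\Vol\mathscr G_{i-1}$. Let $k$ be the last index below $i$ with $v_k\le u_i$, or $0$ if there is none. Then $\mathscr G_k$ is a union of cubes of level $u_i$. So
$$\Vol(\mathscr B_i\cap\mathscr G_{i-1})\le\Vol(\mathscr B_i\cap\mathscr G_k)\le z_i\prod_{k<j<i}(1-z_j)\Vol\mathscr G_k\le z_i\Vol\mathscr G_{i-1}.\qedhere$$
\end{proof}

\subsection{A local second moment}
Fix $\lambda\ge1$ and $0<c\le1/(20(mn+n+1))$. For $j\in\mb N$ put $Q=2^j$, $K=2^{\lfloor cj\rfloor}$ and $\mc Q_j=\{\bs q\in\mb Z^n:Q/2<|\bs q|_\infty\le Q\}$. We call $\bs L$ \emph{$j$-bad} if
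$$\sum_{\substack{\bs q\in\mc Q_j\\ \Pi_{\bs L}(\bs q)\le j^{m(d-1)}Q^{-n}}}\frac1{\Pi_{\bs L}(\bs q)}>\lambda Q^nj^m,$$
where $1/0=\infty$. Let $\mathscr B_j$ be the union of the cubes of level $(n+2)j$ whose closures contain a $j$-bad matrix.

\begin{prop}\label{prop:second}
If $j$ is large in terms of $m,n,c,\lambda$, then $\mathscr B_j$ has density $O_{m,n}(1/(\lambda j))$ in each cube $I\subset[0,1)^{m\times n}$ of level $\lfloor cj\rfloor$.
\end{prop}

\begin{proof}
Let $J=\lceil\log_2(\lambda Q^nj^m)\rceil$. For $\bs k\in\mb Z_{\ge0}^m$ write $|\bs k|=\sum k_i$, and let
$$\mc J=\{\bs k:2^{-m}Q^nj^{-m(d-1)}\le2^{|\bs k|}\le2^J\},\qquad\Sigma(\bs L)=\sum_{\bs q\in\mc Q_j}\sum_{\bs k\in\mc J}\prod_{i=1}^m2^{k_i}1\big[\|L_i\bs q\|\le2^{1-k_i}\big].$$
Note that $\#\mc J\ll j^{m-1}\log j$.

We first show that $\Sigma\ge2^{J-m-1}$ on $\mathscr B_j$. Let $\bs L'$ be $j$-bad with $|\bs L-\bs L'|_\infty\le Q^{-n-2}$. For $k\le J$, the inequality $\|L_i'\bs q\|\le2^{-k}$ implies $\|L_i\bs q\|\le2^{1-k}$. To each $\bs q$ in the sum defining badness attach $k_i=\lfloor\log_2(1/\|L_i'\bs q\|)\rfloor\le\infty$. If $|\bs k|\ge J$ for some $\bs q$, we lower the $k_i$ until $|\bs k|=J$, and find that $\Sigma(\bs L)\ge2^J$. Otherwise, each $\bs k$ lies in $\mc J$ and satisfies $2^{|\bs k|}\ge2^{-m}/\Pi_{\bs L'}(\bs q)$, so that $\Sigma(\bs L)\ge2^{-m}\lambda Q^nj^m\geq2^{J-m-1}$.

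If $n=1$, let $\mathscr N$ be the set of real numbers within $Q^{-3/2}$ of a fraction with denominator at most $Q^{1/2}$. If $n\ge2$, let $\mathscr N=\emptyset$. The matrices with a row in $\mathscr N$ have density $O(KQ^{-1/2})$ in $I$, and can be ignored. Write $I=\prod_iI_i$, where $I_i\subset\mb R^n$. For $\bs q,\bs q'\in\mc Q_j$ and $\bs k,\bs k'\in\mc J$ put
$$R_i=2^{k_i+k_i'}K^n\Vol\{x\in I_i\setminus\mathscr N:\|\bs q\cdot x\|\le2^{1-k_i},\ \|\bs q'\cdot x\|\le2^{1-k_i'}\},\qquad H_i=2^{\min\{k_i,k_i'\}}.$$
By Markov's inequality for $\Sigma^2$, it suffices to prove that
\begin{equation}\label{eq:second}
\sum_{\bs k,\bs k'}\sum_{\bs q,\bs q'}\prod_{i=1}^mR_i\ll Q^n2^Jj^{m-1}.
\end{equation}

\emph{Step 1: bounds for $R_i$.} We majorise the two periodic conditions, and the condition $x\in I_i$, by Fej\'er kernels. This gives
\begin{equation}\label{eq:fejer}
R_i\ll\#\{(h,h')\in\mb Z^2:|h|\le2^{k_i},\ |h'|\le2^{k_i'},\ |h\bs q-h'\bs q'|_\infty<K\}.
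\end{equation}
Each pair counted has $|h|\le2|h'|$ and $|h'|\le2|h|$, and so $|h|,|h'|\le2H_i$. If $\bs q$ and $\bs q'$ are parallel, write $(\bs q,\bs q')=(a\bs q_0,a'\bs q_0)$ with $\bs q_0\in\mb Z^n$, $a\ge1$ and $\gcd(a,a')=1$. If they are not, put $a=\infty$. The number of pairs in \eqref{eq:fejer} with $h\bs q=h'\bs q'$ is $O(1+H_i/a)$. Integrating over $[0,1)^n$ instead of $I_i$, we see that $R_i\ll K^n(1+H_i/a)$ in all cases.

Call $(\bs q,\bs q')$ \emph{resonant} if $0<|h\bs q-h'\bs q'|_\infty<K$ for some integers $h,h'$, where for $n=1$ we also require $|h|,|h'|\le Q^{2/3}$. For parallel vectors such an inequality forces $|\bs q_0|_\infty<K$, and so $a>Q/(2K)$. Hence non-resonant pairs satisfy
\begin{equation}\label{eq:nonres}
R_i\ll1+H_i/a,\qquad\text{unless }\ n=1,\ \ 2H_i>Q^{2/3}\ \text{ and }\ a>Q/(2K).
\end{equation}

\emph{Step 2: resonant pairs.} There are $O(Q^{2n-1/4})$ of these. Indeed, if $n\ge2$, then $\bs q'$ lies within $O(K)$ of the line $\mb R\bs q$, which leaves $O(Q^{n+1}K^{n-1})$ pairs. If $n=1$, we choose $h$, $q$ and $hq-h'q'$, and the divisor bound for $h'q'\neq0$ leaves $KQ^{5/3+o(1)}$ pairs. For $n\ge2$, only $O(K^nQ^2)$ resonant pairs are parallel. So in both cases the sum of $1/a$ over the resonant pairs is $O(K^{n+1}Q^{n-1/4})$. Since $\prod_iR_i\ll K^{mn}(1+2^J/a)$, their contribution to \eqref{eq:second} is
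$$\ll(\#\mc J)^2K^{mn+n+1}Q^{n-1/4}2^J\ll Q^n2^J.$$

\emph{Step 3: non-resonant pairs.} For fixed $\bs k,\bs k'$ we claim that these contribute
\begin{equation}\label{eq:ideal}
\ll Q^{2n}+jQ^n\sum_{i=1}^mH_i+Q^n\sum_{\substack{\mc I\subset\{1,\dots,m\}\\ \#\mc I\ge2}}\prod_{i\in\mc I}H_i.
\end{equation}
For each $a\le Q$ there are $O(a(Q/a)^n)$ parallel pairs. Expanding the product, we see that $\sum_{\bs q,\bs q'}\prod_i(1+H_i/a)$ satisfies \eqref{eq:ideal}.

It remains to treat the exception in \eqref{eq:nonres}, say for the index $i$. As $\prod_sH_s\le2^J$, all $s\ne i$ have $H_s\le Q^{1/2}\le a$, and so $R_s\ll1$. By symmetry, assume that $k_i\ge k_i'$. If $x$ is counted by $R_i$, then $|x-p/q|\le2^{2-k_i}/Q\le Q^{-3/2}$ for some $p\in\mb Z$, and $\|q'p/q\|\le6/H_i$. Since $x\notin\mathscr N$, we have $f:=\gcd(p,q)\le Q^{1/2}$. For each $f$ there are $O(Q^2/(Kf^2))$ choices of $(p,q)$, and then $O(Q/H_i+f)$ choices of $q'$. Hence
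$$\sum_{q,q'}R_i\ll\frac{H_iK}{Q}\sum_{f\le Q^{1/2}}\frac{Q^2}{Kf^2}\Big(\frac Q{H_i}+f\Big)\ll Q^2+jQH_i.$$
This proves \eqref{eq:ideal}.

\emph{Step 4: the sum over $\bs k,\bs k'$.} Let $\mc I\ne\emptyset$, and let $\bs u,\bs u'$ be the restrictions of $\bs k,\bs k'$ to $\mc I$. Each $\bs u$ has at most $(J-|\bs u|+1)^m$ extensions in $\mc J$. Also, $\prod_{\mc I}H_i=2^{|\bs u|/2}2^{|\bs u'|/2}\prod_{\mc I}2^{-|u_i-u_i'|/2}$. By the Cauchy--Schwarz inequality,
$$\sum_{\bs k,\bs k'}\prod_{i\in\mc I}H_i\ll\sum_{|\bs u|\le J}2^{|\bs u|}(J-|\bs u|+1)^{2m}\ll2^Jj^{\#\mc I-1}.$$
So the sum of \eqref{eq:ideal} over $\bs k,\bs k'$ is $\ll Q^{2n}j^{2m-2}(\log j)^2+Q^n2^J(j+j^{m-1})$. As $m\ge2$ and $2^J\ge Q^nj^m$, this gives \eqref{eq:second}.
\end{proof}

\subsection{Conclusion}
Let $\mathscr S$ be the set in Theorem \ref{thm:LV}. We first show that $\bs L\in\mathscr S$ if $\bs L$ is $j$-bad for only finitely many $j$. In this case $\Pi_{\bs L}\ge(\lambda Q^nj^m)^{-1}$ on $\mc Q_j$ for large $j$. Passing to multiples, we see that $\Pi_{\bs L}(\bs q)>0$ for all $\bs q\ne0$. So Proposition \ref{prop:model} applies with $\phi(x)=c_{\bs L}(\log ex)^{-m}$. It gives
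$$N_{\bs L}(\varepsilon,Q)\ll_{\bs L}\varepsilon Q^nj^{m-1}\qquad\text{for }\varepsilon\ge j^{m(d-1)}Q^{-n},$$
the range $\varepsilon\ge(2e)^{-m}$ being trivial. Summing over $O(j)$ dyadic values of $\varepsilon$, and using that $\bs L$ is not $j$-bad, we find that $\sum_{\mc Q_j}\Pi_{\bs L}(\bs q)^{-1}\ll_{\bs L}2^{jn}j^m$. Summing over $j$ gives $\bs L\in\mathscr S$.

Now suppose that $\mathscr S$ has zero $s$-dimensional Hausdorff measure for some $0<s<mn$. Choose $c<(mn-s)/(2mn)$, then $\lambda$ large in terms of $c$, and then $j_0$ large. Cover $\mathscr S$ by balls of radii $0<r_i<2^{-j_0}$ with $\sum r_i^s\le1$. For $j\ge j_0$, add to $\mathscr B_j$ the cubes of level $(n+2)j$ whose closures meet a ball with $2^{-j-1}\le r_i<2^{-j}$. These cubes have total volume $O(2^{-j(mn-s)})$. So the enlarged set still has density $O(1/(\lambda j))$ in each cube of level $\lfloor cj\rfloor$.

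We apply Lemma \ref{lem:PS} to these sets, with $I_0=[0,1)^{m\times n}$, $u_j=\lfloor cj\rfloor$, $v_j=(n+2)j$ and $z_j=1/j$. The product in the lemma telescopes and is $\gg c$, so the hypothesis holds for large $\lambda$. By compactness, the closures of the sets $\mathscr G_j$ have a common point. This point is not $j$-bad for any $j\ge j_0$, so it lies in $\mathscr S$. But it lies in none of the balls, a contradiction.

\section{Proof of Proposition \ref{prop:sharp}}

In each case we take $\varepsilon=Q_j=R$ and $T=Re^\ell$, where $R\asymp X$ is large.

$i)$ Let $R=X/2$, and let $\Lambda$ be the ring of integers of a fixed totally real field of degree $d$, under the Minkowski embedding. Then $\Nm(v)\ge|v_1\cdots v_d|\ge1$ on $\Lambda\setminus\{0\}$, so \eqref{eq:X} holds. Fix a hyperplane $H$ spanned by lattice vectors, and let $W=Z\cap(H\cup\{|v_1\cdots v_d|=1\})$. This is a null set, and it contains $\gg R^{d-1}$ points of $\Lambda\cap H$. By Dirichlet's unit theorem, for each $t\in P\cap\mb R^M$ there is a unit whose coordinates in the $h$-th block have modulus $\asymp e^{t_h}$ for all $h$. These units lie in $W$, and $\gg\ell^{M-1}$ of them are distinct.

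$ii)$ Let $R=X/2$ and $\Lambda=\Gamma\times\mb Z$, where $\Gamma\subset\mb R^{M+1}$ is the ring of integers of a fixed totally real field of degree $M+1=d-1$. A lattice point in $X^{-1}Z^*$ has $v_d=0$ and $\Nm(v)<1$, so \eqref{eq:X} holds. The null set $W=Z\cap\{v_d=0\}$ contains $\gg\ell^{M-1}$ disjoint boxes $a_t[R/2,R)^{M+1}$ with $t\in P\cap\mb R^M$. The lattices $a_t^{-1}\Gamma$ have a fixed determinant and first minimum at least $1$. So each box contains $\gg R^{d-1}$ lattice points.

$iii)$ Let $R=cX$, where $c>0$ is a small absolute constant. Let $\omega>1$ satisfy $\omega+1/\omega=\lceil R^2\rceil$. For $\xi\in\mb Z[\omega]$, let $\xi'$ be its conjugate. We claim that there is $\theta\in\mb R$ such that
\begin{equation}\label{eq:theta}
\|\theta\xi\|\ge\delta_\xi:=c|\xi\xi'|^{-2}\qquad\text{for all }\xi\ne0\text{ with }|\xi|,|\xi'|\le e^\ell.
\end{equation}
We apply Lemma \ref{lem:PS} in a long interval $I_0$, with $u_\xi=\lfloor\log_2|\xi|\rfloor$, $v_\xi=\lceil\log_2(|\xi|/\delta_\xi)\rceil$ and $z_\xi=\delta_\xi^{3/4}$, the $\xi$ being ordered by $v_\xi$. Let $\mathscr B_\xi$ be the union of the intervals of level $v_\xi$ on which the inequality in \eqref{eq:theta} fails somewhere. Its density in an interval of level $u_\xi$ is $O(\delta_\xi)$.

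Non-zero elements of $\mb Z[\omega]$ have $|\xi\xi'|\ge1$, so an aligned box of area $B\ge1$ contains $O(B)$ points $(\xi,\xi')$. Hence there are $O(B)$ elements with $B\le|\xi\xi'|<2B$ and a given value of $v_\xi$. It follows that $\sum_{v_\xi=v}z_\xi\ll c^{3/4}$ for every $v$. Since $v_\xi-u_\xi\le\log_2(1/\delta_\xi)+2$, the product in Lemma \ref{lem:PS} is at least $\delta_\xi^{1/8}$ for small $c$. So the lemma applies, and \eqref{eq:theta} follows.

Let $\Lambda=\{(\xi,\xi',\theta\xi+p):\xi\in\mb Z[\omega],\ p\in\mb Z\}$ and $W=Z$. The points of $X^{-1}Z^*$ have $|x_i|\le e^\ell$, $|y|<1$ and $|x_1x_2||y|^{1/2}\le c^{5/2}$. Hence \eqref{eq:theta} implies \eqref{eq:X}. The numbers $\xi=s\omega^k$, with integers $1\le s<R$ and $|k|\le\ell/\log\omega$, are distinct, and each of them gives at least $R$ points of $\Lambda\cap Z$. Thus $\#(\Lambda\cap Z)\gg R^2(1+\ell/\log R)$. On the other hand, $\det\Lambda\asymp R^2$, so $\Vol Z/\det\Lambda\ll\ell R$, which is of smaller order. This completes the proof.

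\begin{thebibliography}{99}
\bibitem{Bad} D. Badziahin, \emph{On multiplicatively badly approximable numbers}, Mathematika 59 (2013), 31--55.
\bibitem{BW} F. Barroero and M. Widmer, \emph{Counting lattice points and o-minimal structures}, Int. Math. Res. Not. (2014); arXiv:1210.5943.
\bibitem{BGZZ} S. Basu, S. Guo, R. Zhang and P. Zorin-Kranich, \emph{A stationary set method for estimating oscillatory integrals}, arXiv preprint (2021).
\bibitem{BFG} M. Bj\"orklund, R. Fregoli and A. Gorodnik, \emph{A uniform metrical theorem in multiplicative Diophantine approximation}, Forum Math. Sigma 14 (2026), e39.
\bibitem{BM} Y. Bugeaud and N. Moshchevitin, \emph{Badly approximable numbers and Littlewood-type problems}, Math. Proc. Cambridge Philos. Soc. 150 (2011), 215--226.
\bibitem{Cas} J. W. S. Cassels, \emph{An introduction to the geometry of numbers}, Springer, 1959.
\bibitem{vdD} L. van den Dries, \emph{Tame topology and o-minimal structures}, Cambridge University Press, 1998.
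\bibitem{F0} R. Fregoli, \emph{Sums of reciprocals of fractional parts}, arXiv:1805.00865.
\bibitem{F1} R. Fregoli, \emph{On a counting theorem for weakly admissible lattices}, Int. Math. Res. Not., article rnaa102; arXiv:1905.03568.
\bibitem{F2} R. Fregoli, \emph{Multiplicatively badly approximable matrices up to logarithmic factors}, arXiv:2003.07185.
\bibitem{F3} R. Fregoli, \emph{Sums of reciprocals of fractional parts II}, with an appendix by M. Bj\"orklund, R. Fregoli and A. Gorodnik, arXiv:2304.02566. See also arXiv:2101.11094.
\bibitem{FK} R. Fregoli and D. Kleinbock, \emph{On multiplicatively badly approximable vectors}, J. Number Theory.
\bibitem{Gre} M. Greenblatt, \emph{Fourier transforms of indicator functions, lattice point discrepancy, and the stability of integrals}, arXiv:1810.10507.
\bibitem{Hof} A. J. Hoffman, \emph{On approximate solutions of systems of linear inequalities}, J. Res. Nat. Bur. Standards 49 (1952), 263--265.
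\bibitem{LV} T. H. L\^e and J. D. Vaaler, \emph{Sums of products of fractional parts}, Proc. Lond. Math. Soc. 111 (2015), 561--590.
\bibitem{PS} Y. Peres and W. Schlag, \emph{Two Erd\H{o}s problems on lacunary sequences: chromatic number and Diophantine approximation}, Bull. Lond. Math. Soc. 42 (2010), 295--300.
\bibitem{Smo} S. A. Smolyak, \emph{Quadrature and interpolation formulas for tensor products of certain classes of functions}, Dokl. Akad. Nauk SSSR 148 (1963), 1042--1045.
\bibitem{W1} M. Widmer, \emph{Asymptotic Diophantine approximation: the multiplicative case}, Ramanujan J. 43 (2017), 83--93.
\bibitem{W2} M. Widmer, \emph{Weak admissibility, primitivity, o-minimality, and Diophantine approximation}, Mathematika 64 (2018), 475--496.
\bibitem{Wilkie} A. J. Wilkie, \emph{Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function}, J. Amer. Math. Soc. 9 (1996), 1051--1094.
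\end{thebibliography}

\end{document}
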